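# Focusing Determines the Most Probable Escape Path in a Class of Systems Lacking Detailed Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the global least-action problem for weak-noise escape in a class of symmetric double wells that contains the Maier–Stein model. If the symmetry axis carries no focus, it is the only most probable escape path. If it carries one or more foci, there are exactly two such paths, and both are nondegenerate. The activation barrier is the maximum of an explicit one-dimensional functional. For the Maier–Stein model we prove that the barrier has a single singularity as a function of the coupling $\alpha$, and we find its critical amplitude in closed form. At strong coupling the barrier decays like $(\ln\alpha)/\alpha$, with a correction of order $(\ln\alpha)^{1/3}/\alpha$.

---

Weak noise will eventually drive a particle out of any well. The successful fluctuation stays close to a most probable escape path (MPEP), whose action sets the exponential growth rate of the mean escape time [1]. With detailed balance, the MPEP is a relaxation path run backward. Without it, the MPEP is the global minimizer of a nonconvex functional, and solving the equations of motion produces only candidates.

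Maier and Stein [2] discovered that a focus can form on the straight escape path of a symmetric double well, and that two curved paths then take over. Their evidence was numerical, and they confined themselves to a single focus. They later obtained the threshold from the second variation and built a scaling theory around it [3,4]. The bifurcation has been seen in simulations [5], and the model is a standard test for minimum action algorithms [6]. There are general existence theorems for minimizers [7], and numerical lower bounds on the action from sum-of-squares programming [8]. The recent proof [9] of the irreversible Eyring–Kramers formula [10] assumes a smooth transverse decomposition of the drift, and so does not address this bifurcation. To our knowledge, none of this work excludes a distant path of lower action, a secondary bifurcation, or a later switch between branches.

In this Letter we exclude all three, for a whole class of drift fields and however many foci are present. We use the classical verification method of the calculus of variations [11], which also underlies Ref. [8]. The new ingredient is that *every* off-axis connecting trajectory that stays in one quadrant generates its own global Hamilton–Jacobi subsolution, affine in $y^2$. Any such trajectory is therefore a global minimizer, and each quadrant contains at most one.

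Consider an overdamped particle in the plane, $d\mathbf x=\mathbf u\,dt+\epsilon^{1/2}d\mathbf w$, with

$$\mathbf u(x,y)=\bigl(a(x)-b(x)y^2,\;-c(x)y\bigr).\tag{1}$$

The functions $a,b,c$ are smooth, $a$ and $b$ are odd, and $c$ is even. Write

$$\Gamma(x,Q)=a(x)b(x)-Q\,[c(x)-Q].$$

We make three assumptions.

- (i) $a>0$ on $(0,1)$ and $a<0$ on $(1,\infty)$. Also $a'(0)>0>a'(1)$, $\int_1^\infty a\,dx=-\infty$, and $c(0)>0$.
- (ii) $0\le c'<2b$ for $x>0$.
- (iii) For each constant $k\in(0,c(1))$, the set $\{x\in(0,1):\Gamma(x,k)>0\}$ is an interval, possibly empty.

The stable point $S=(1,0)$ then attracts the right half-plane. The separatrix is the $y$-axis, with a saddle at $O=(0,0)$. By (ii), the curl $(2b-c')y$ has one sign in each quadrant. Our main example is

$$\mathbf u=\bigl(x-x^3-\alpha xy^2,\;-(\mu+\beta x^2)y\bigr),\qquad \alpha,\mu>0,\quad\beta\ge0.\tag{2}$$

The model of Ref. [2] has $\beta=1$, and that of Refs. [3,4] has $\beta=\mu$. For (2), $\Gamma$ is concave in $x^2$, so (iii) holds. Condition (ii) holds when $\alpha>\beta$.

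The action of a path $\phi$, and the associated Hamiltonian, are

$$I[\phi]=\tfrac12\int|\dot\phi-\mathbf u(\phi)|^2dt,\qquad H=\tfrac12|\mathbf p|^2+\mathbf u\cdot\mathbf p .$$

The barrier $\Delta W$ is the infimum of $I$ over locally absolutely continuous paths with $\phi(-\infty)=S$ and $\phi(\infty)=O$. The drift carries the separatrix to $O$ at no cost, so $\Delta W$ is also the least action needed to reach the separatrix. An MPEP is a minimizer, counted up to time translation. It is *nondegenerate* if every solution of the linearized Hamilton equations along it that decays at both ends is a multiple of its time derivative. All our theorems concern this variational problem.

The straight path $\dot x=-a$, $y=0$ has action $2\int_0^1a\,dx$. Along it, the coefficient $Q_0$ of $y^2$ in the WKB action ($f_2$ in Ref. [2]) solves

$$aQ_0'=2\Gamma(x,Q_0),\qquad Q_0(1)=c(1).\tag{3}$$

The axis carries a *focus* if $Q_0$ diverges somewhere in $(0,1)$.

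Call a continuous, piecewise $C^1$ function $Q$ on $[0,1]$ *admissible* if $0\le Q\le c$ and $0\le Q'\le2b$. For such $Q$ define angles $\theta,\psi\in[0,\pi/2]$ and a functional $J$ by

$$\sin^2\theta=\frac{Q'}{2b},\qquad \sin^2\psi=\min\Bigl\{1,\frac{Q(c-Q)}{ab}\Bigr\},$$

$$J[Q]=2\int_0^1a\,\sin^2\!\bigl(\min\{\theta+\psi,\pi/2\}\bigr)\,dx.\tag{4}$$

**Theorem 1.** *Assume (i)–(iii).*

*(a) If the axis carries no focus, the straight path is the only MPEP.*

*(b) If it carries a focus, there are exactly two MPEPs, related by $y\to-y$, and $\Delta W<2\int_0^1a\,dx$. Each is a graph over $0<x<1$ and is nondegenerate. Each is the only Hamiltonian trajectory from $S$ to $O$ in its open quadrant.*

*(c) In both cases $\Delta W=\max J[Q]$, taken over admissible $Q$.*

**Theorem 2.** *For the field (2), put $\nu=\mu+\beta$ and $\alpha_c=\nu(\mu+1)$.*

*(a) For $0<\alpha\le\alpha_c$, the straight path is the only MPEP and $\Delta W=\frac12$. For every $\alpha>\alpha_c$, Theorem 1(b) applies. On $(\alpha_c,\infty)$ the barrier is real analytic and strictly decreasing.*

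*(b) Let $B_1=B(\mu+1,\nu+1)$ and $B_2=B(2\mu+1,2\nu)$, where $B$ is the beta function. Let $A=\lim_{x\to0}|y|/x^\mu$ along an MPEP. As $\delta=\alpha-\alpha_c\downarrow0$,*

$$\Delta W=\frac12-\frac{B_1^2}{4\mu\nu^2B_2}\,\delta^2+O(\delta^3),\qquad A^2\sim\frac{B_1}{2\mu\nu^2B_2}\,\delta.\tag{5}$$

*(c) As $\alpha\to\infty$,*

$$\alpha\,\Delta W=\frac{\mu^2}{4}\ln\alpha+\frac34\bigl(\pi^2\mu^4\ln\alpha\bigr)^{1/3}+O(1).\tag{6}$$

For $\beta=\mu$, the value $\alpha_c=2\mu(\mu+1)$ is the known threshold of *local* instability [3,4]. What is new in (a) is the global statement on both sides of it. The constant $A$ is the scale of the Weibull exit law of Ref. [2], where it was left to numerical integration. For $\mu=\beta=1$, (5) gives $\Delta W\approx\frac12-\frac5{192}(\alpha-4)^2$ and $A^2\sim\frac58(\alpha-4)$.

Our basic tool is an identity. If $W$ is a function on the half-plane $x\ge0$ and $h=H(\mathbf x,\nabla W)$, then along any path

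$$\tfrac12|\dot\phi-\mathbf u|^2=\frac{dW}{dt}-h+\tfrac12|\dot\phi-\mathbf u-\nabla W|^2.\tag{7}$$

So if $h\le0$, the increase of $W$ is a lower bound on the action. Each $W$ used below is locally Lipschitz, and $C^1$ away from finitely many vertical lines. A path has $\dot x=0$ at almost every time that it spends on such a line. Hence (7) holds almost everywhere, with a one-sided gradient on those lines.

*Existence:* We give a short direct argument (cf. Ref. [7]). Replacing $(x,y)$ by $(|x|,|y|)$ preserves the action, so we may take a minimizing sequence $\phi_n$ in the closed first quadrant. The functions $c(0)y^2$ and $2\int_1^{\max(x,1)}|a|$ both have $h\le0$. By (7) and (i), the sequence is uniformly bounded. Shift time so that $x$ first equals $\frac12$ at $t=0$. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a path $\phi$ with $I[\phi]\le\Delta W$.

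Put $\mathbf p=\dot\phi-\mathbf u\in L^2$. Since $\dot y=-cy+p_y$ and $c\ge c(0)$, we have $y\in L^2$ and $y\to0$ at both ends. Then $\dot x-a(x)\in L^2$. Expanding its square shows that $\dot x$ and $a(x)$ are both in $L^2$. So $x$ tends to $0$ or $1$ at each end, and $\phi(-\infty)=S$ because $x\ge\frac12$ for $t\le0$.

No drift trajectory leaves $S$, so the part of $\phi$ with $t\le0$ has action $I_0>0$. Suppose that $\phi(\infty)=S$. For large $T$ and $n$, the point $\phi_n(T)$ would be close to $S$, so the rest of $\phi_n$ would cost at least $\Delta W-o(1)$. This would give $\Delta W\ge I_0+\Delta W$. Hence $\phi(\infty)=O$, and $\phi$ is an MPEP.

Any MPEP is a smooth solution of Hamilton's equations. It has $\mathbf p\in L^2$ and $\dot{\mathbf p}=-(D\mathbf u)^{\mathsf T}\mathbf p$, so $\mathbf p\to0$ at both ends and $H=0$. The path $(|x|,|y|)$ is also an MPEP, and is therefore smooth too. At a zero of $y$ we must then have $\dot y=p_y=0$, which forces $y\equiv0$. In the same way $x$ never vanishes.

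Define an *arch* to be a Hamiltonian trajectory from $(S,\mathbf 0)$ to $(O,\mathbf 0)$ that stays in the open first quadrant. We have shown that every MPEP is the straight path, an arch, or the mirror image of an arch.

*Monotonicity along an arch:* On an arch put

$$Y=y^2,\quad r=-p_x,\quad Q=\frac{p_y}{2y},\quad M=c-Q,\quad V=\frac r2-a+bY.$$

Hamilton's equations and $H=0$ give

$$\dot x=-\frac r2-V,\qquad \dot r=-(a'-b'Y)r-2c'YQ,\qquad \dot Q=2QM-br,\qquad rV=2QMY.\tag{8}$$

We claim that $x$ decreases strictly from $1$ to $0$, and that $Q$, as a function of $x$, satisfies

$$0<Q<c,\qquad 0<Q'<2b,\qquad Q(0)=0,\qquad Q(1)=c(1).\tag{9}$$

We begin with the ends. Both equilibria of the Hamiltonian flow are hyperbolic. The unstable subspace at $S$ is $\mathbf p=(-2a'(1)(x-1),\,2c(1)y)$, and the stable subspace at $O$ is $\mathbf p=(-2a'(0)x,\,0)$. The local invariant manifolds are therefore graphs $\mathbf p=\nabla W^u$ and $\mathbf p=\nabla W^s$. By symmetry $W^u$ is even in $y$, and $W^s$ is even in both variables. It follows that $Q\to c(1)$ as $t\to-\infty$, and that $Q\to0$ and $r/x\to2a'(0)$ as $t\to\infty$.

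First, $r$ and $Q$ are positive. At late times $r>0$, so that $\dot Q<0$ whenever $Q\le0$. Since $Q\to0$, it must be positive at late times. Suppose there were a last time $t_0$ at which $r$ or $Q$ vanishes. For $t\ge t_0$, (8) and (ii) give $\dot r\le-(a'-b'Y)r$ and $\dot Q\le2MQ$. The function that vanishes at $t_0$ could not become positive afterwards, which is a contradiction.

Second, $M$ is positive. From (8),

$$\dot M+\Bigl(2Q+\frac{2c'QY}{r}\Bigr)M=\Bigl(b-\frac{c'}2\Bigr)r.\tag{10}$$

The damping coefficient and the source are both positive, and $M(-\infty)=0$. Hence $M>0$. By (8), $V>0$ and $\dot x<0$. In particular $0<Q<c(1)$.

Third, $Q$ decreases in time. Eliminating $V$ in (8) gives

$$\dot Q=-\kappa(t)\,\Gamma(x,Q),\qquad\kappa=\frac{2r}{r+2bY}>0.\tag{11}$$

Suppose that $\Gamma(x,Q)\le0$ at a time $t_0$, and put $k=Q(t_0)$. By (iii), $\Gamma(\cdot,k)\le0$ on the whole of one side of $x(t_0)$. The difference $D=Q-k$ vanishes at $t_0$ and obeys

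$$\dot D+\kappa\,(Q+k-c)\,D=-\kappa\,\Gamma(x,k).$$

If $\Gamma(\cdot,k)\le0$ on the side $x\ge x(t_0)$, then $D\le0$ for all $t\le t_0$. This contradicts $Q(-\infty)=c(1)>k$. We conclude that

$$\Gamma(x,k)\le0\ \text{ for all }0<x\le x(t_0),\qquad Q\ge k\ \text{ for all }t\ge t_0.\tag{12}$$

But $Q(\infty)=0<k$. So no such $t_0$ exists, and $\dot Q<0$ throughout.

Finally, (8) gives $2b|\dot x|-|\dot Q|=2bV+2QM>0$. This completes the proof of (9).

*Subsolutions:* Let $Q$ be admissible. On $0\le x\le1$ put

$$W=U(x)+Q(x)y^2,\qquad U(1)=0,\tag{13}$$

and for $x>1$ put $W=Q(1)y^2$. In the latter region $h=2Q(1)[Q(1)-c]Y\le0$, where again $Y=y^2$. If $U'=-2a\sin^2\chi$, then direct expansion gives, for $0<x<1$,

$$h=-\tfrac12\bigl(a\sin2\chi-bY\sin2\theta\bigr)^2+2Y\bigl[ab\sin^2(\chi-\theta)-Q(c-Q)\bigr].\tag{14}$$

The choice $\chi=\min\{\theta+\psi,\pi/2\}$ makes $h\le0$. We have $W(S)=0$ and $W(0,y)\ge U(0)=J[Q]$. Integrating (7) up to the separatrix gives

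$$\Delta W\ge J[Q].\tag{15}$$

We also note that $\theta+\psi\ge\pi/2$ wherever $aQ'\ge2\Gamma(x,Q)$.

Now suppose that an arch exists, and write it as $Y=Y_*(x)$. In (13), take the arch's own function $Q$, which is admissible by (9). Take $U'=-r-Q'Y_*$, which is bounded. Then $\nabla W=\mathbf p$ along the arch.

For fixed $x$, the function $h$ is a quadratic polynomial in $Y$, with leading coefficient $-\frac12Q'(2b-Q')$. It vanishes at $Y_*$, because $H=0$. Its derivative there is $Q'\dot x+br-2QM$, which vanishes by (8). Hence

$$h=-\tfrac12\,Q'(2b-Q')\,\bigl[y^2-Y_*(x)\bigr]^2.\tag{16}$$

By (9), this is strictly negative off the arch and its mirror image. Moreover $W(0,y)=U(0)$ for all $y$.

It follows from (7) that every escape path has action at least $U(0)$, and that the arch attains this value. Equality requires $y^2=Y_*(x)$ and $\dot\phi=\mathbf u+\nabla W$ while $0<x<1$. Thus *if an arch exists, it is the only arch, and it and its mirror image are the only MPEPs.*

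The same function $Q$ attains equality in (15). By (16), $h(x,0)=U'(U'/2+a)<0$, so $U'=-2a\sin^2\chi$ for some $\chi\in(0,\pi/2)$. Insert the positive value $Y=a\sin2\chi/(b\sin2\theta)$ in (14). Since $h\le0$, we get $|\chi-\theta|\le\psi$. Hence $\Delta W=U(0)\le J[Q]$.

The arch is also nondegenerate. For a compactly supported variation $\xi=(\xi_x,\xi_y)$, (7) and (16) show that the second variation of $I$ equals

$$\int\Bigl\{\bigl|\dot\xi-D(\mathbf u+\nabla W)\,\xi\bigr|^2+Q'(2b-Q')\bigl(2y\xi_y-Y_*'\xi_x\bigr)^2\Bigr\}dt.\tag{17}$$

The second variation is continuous on $H^1(\mathbb R)$. A Jacobi field that decays at both ends does so exponentially, and the second variation vanishes on it. Approximate such a field by cutoffs and apply Fatou's lemma. Both squares in (17) must then vanish. The second gives $\xi=f(t)\dot\phi$, and the first then gives $\dot f=0$.

It remains to decide when an arch exists. Equations (10) and (11) also hold for $Q_0$ along the straight path, with $Y=V=0$ and $r=2a$. So $Q_0<c$ for as long as $Q_0>0$. If $Q_0$ reaches zero, then $\dot Q_0\le-2Q_0^2-2ab$ from then on, and $Q_0$ diverges in finite time. Thus a focus is present exactly when $Q_0$ has a zero in $(0,1)$.

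*Focus absent:* Here $0<Q_0<c$ on $(0,1)$, so (3) gives $Q_0'<2b$. Let $x_0$ be the supremum of the points of $(0,1)$ at which $\Gamma(x,Q_0(x))\le0$, or $0$ if there are none. The argument leading to (12) applies at each such point. By continuity, $\Gamma(x,Q_0(x_0))\le0$ for $0<x\le x_0$.

Let $Q$ equal $Q_0$ on $[x_0,1]$ and be constant on $[0,x_0]$. This function is admissible and satisfies $aQ'\ge2\Gamma(x,Q)$. Hence $J[Q]=2\int_0^1a\,dx$, and by (15) the straight path is an MPEP. There can then be no arch, so it is the only MPEP.

*Focus present:* Give the straight path a transverse displacement $y=\lambda\eta(t)$. Its action changes by $\lambda^2N[\eta]+O(\lambda^4)$, where

$$N[\eta]=\int\bigl[\tfrac12(\dot\eta+c\eta)^2-2ab\,\eta^2\bigr]dt.\tag{18}$$

Let $t_1$ be the first zero of $Q_0$. Choose a continuous $\eta>0$ with $\dot\eta=(2Q_0-c)\eta$ before $t_1$ and $\dot\eta=-c\eta$ afterwards. Before $t_1$ the integrand is $d(Q_0\eta^2)/dt$, which integrates to zero. Afterwards it is negative.

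So the straight path is not an MPEP. Since an MPEP exists, so does an arch. This completes the proof of Theorem 1.

We turn to the field (2), and write $X=x^2$. Then

$$\sin^2\theta=\frac1\alpha\frac{dQ}{dX},\qquad \sin^2\psi=\min\Bigl\{1,\frac{Q(\mu+\beta X-Q)}{\alpha X(1-X)}\Bigr\},\qquad 2a\,dx=(1-X)\,dX.$$

The bound (15) did not use the inequality $c'<2b$, so it is available for all $\alpha>0$.

$\alpha\le\alpha_c$: Take $Q=\min\{\alpha,\nu\}X$. If $\alpha\le\nu$, then $\theta=\pi/2$. If $\nu<\alpha\le\alpha_c$, then $\sin^2\theta=\nu/\alpha$ and $\sin^2\psi=\min\{1,\mu\nu/\alpha\}$, whose sum is at least $1$. In either case $\chi=\pi/2$ and $J[Q]=\frac12$. Also, (14) is strictly negative for $y\ne0$ and $0<x<1$. So the straight path is the only MPEP.

$\alpha>\alpha_c$: At $\alpha_c$, Eq. (3) is solved by $Q_0=\nu X$. Along the straight path $\dot X=-2X(1-X)$, so the equation $\dot\eta=(2Q_0-c)\eta$ is solved by

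$$\eta^2=X^\mu(1-X)^\nu.\tag{19}$$

For this $\eta$, the integrand of (18) at $\alpha_c$ is the derivative of $Q_0\eta^2$, so $N[\eta]=0$. With $\eta$ fixed, $N[\eta]$ decreases strictly in $\alpha$. The straight path is therefore not an MPEP for any $\alpha>\alpha_c$, and Theorem 1(b) applies.

Nondegeneracy says that the unstable manifold of $(S,\mathbf 0)$ and the stable manifold of $(O,\mathbf 0)$ meet transversally within $H=0$. Both depend analytically on $\alpha$. By the implicit function theorem, the connecting trajectory continues analytically in $\alpha$. The continuation is still an arch, because the coordinate axes are invariant within the local manifolds at the two ends. By uniqueness, it is the MPEP.

Its action $\int\mathbf p\cdot d\mathbf x$ consists of values of $W^u$ and $W^s$ and an integral over a finite time. So $\Delta W$ is analytic. Since the path is a minimizer, $d\Delta W/d\alpha=\partial_\alpha I=-\int xy^2r\,dt<0$. This proves Theorem 2(a).

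$\alpha\downarrow\alpha_c$: Normalize $W^u(S)=W^s(O)=0$, and expand

$$W^{u,s}=W^{u,s}(x,0)+Q^{u,s}(x)\,Y+g^{u,s}(x)\,Y^2+\cdots.$$

Both $Q^u$ and $Q^s$ solve $aQ'=2\Gamma$. The condition $Q^u(1)=\nu$ selects a unique solution, and so does $Q^s(0)=0$. At $\alpha_c$ both therefore equal $\nu X$, which is finite. So for $\alpha$ near $\alpha_c$, both manifolds continue along the axis as graphs, up to and beyond the line $X=\frac12$. The functions $W^{u,s}$ are analytic in $(x,Y,\alpha)$ there.

On that line write $Y=\rho\,\eta^2$, with $\eta$ given by (19), and set

$$\Phi(\rho,\alpha)=W^u-W^s=\tfrac12+\Phi_1(\alpha)\rho+\Phi_2(\alpha)\rho^2+O(\rho^3).$$

For small $\rho\ge0$, this is the action of a path from $S$ to $O$, possibly with a corner on the line. We have $\Phi_1(\alpha_c)=0$.

Differentiate the Riccati equation in $\alpha$, and separately collect the $Y^2$ terms of $H(\mathbf x,\nabla W)=0$. At $\alpha_c$, along the straight path, both branches obey

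$$\frac d{dt}\bigl(\eta^2\,\partial_\alpha Q\bigr)=-2X(1-X)\,\eta^2,\qquad \frac d{dt}\bigl(\eta^4g\bigr)=\tfrac12Q'(2b-Q')\,\eta^4=2\mu\nu^2X\eta^4.\tag{20}$$

Integrate the unstable branch from $t=-\infty$ and the stable branch from $t=+\infty$. The boundary terms there vanish with $\eta$. Using $|dt|=dX/[2X(1-X)]$, we obtain

$$\Phi_1'(\alpha_c)=-B_1,\qquad \Phi_2(\alpha_c)=\mu\nu^2B_2.$$

Hence $\partial_\rho\Phi=0$ has an analytic root

$$\rho(\delta)=\frac{B_1\,\delta}{2\mu\nu^2B_2}+O(\delta^2),$$

which is positive for small $\delta>0$. At this root the two values of $p_y$ agree. The two values of $p_x$ are both close to $-2a$ and solve the same quadratic equation $H=0$, so they agree as well. The path is thus an arch, and $\Delta W=\Phi(\rho(\delta),\alpha)$. This gives the first formula in (5).

On the local stable manifold, $d\ln(Y/X^\mu)/dt=O(X+Y)$, and this decays exponentially in time, uniformly in the parameters. So the ratio of $\lim Y/X^\mu$ to $\rho$ is continuous in $(\rho,\alpha)$. By (19) it equals $1$ at $(0,\alpha_c)$. Therefore $A^2\sim\rho(\delta)$, which proves Theorem 2(b).

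$\alpha\to\infty$: Put $L=\ln\alpha$. We bound $\Delta W$ from above by a trial path, and from below by (15).

For the upper bound, set $T=(\pi^2L/\mu^2)^{1/3}$ and $v_0^2=L/T+2$. Start from $S$ at $t=0$. For $0\le t\le T$ take $y=v/\sqrt\alpha$ with $v=v_0\sin(\pi t/T)$, and let $x$ follow the drift:

$$\dot X=2X(1-X-v^2).\tag{21}$$

Then $X\le1$ and $\ln X(T)\le2T-v_0^2T=-L$. Finishing along the axis costs at most $X(T)\le1/\alpha$. The cost $I_T$ of the first stage satisfies

$$2\alpha I_T=\Bigl(\mu^2+\frac{\pi^2}{T^2}\Bigr)\Bigl(\frac L2+T\Bigr)+\int_0^T\bigl[2\beta Xv(\dot v+\mu v)+\beta^2X^2v^2\bigr]dt.$$

The last integral is bounded uniformly in $\alpha$. To see this, note that $\dot v$ is bounded, and that (21) gives $\int Xv^2dt\le\frac12+\int X\,dt$. So it suffices to bound $\int X\,dt$. On $[0,T/2]$ we have $v\ge2\mu t/\pi$, whence $X\le\exp(2t-8\mu^2t^3/3\pi^2)$. On $[T/2,T]$ we have $X\le e^{T-L/2}$. Both contributions are bounded.

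Since $\pi^2L=\mu^2T^3$, we conclude that $\alpha\Delta W\le\frac14\mu^2L+\frac34\mu^2T+O(1)$. This is the upper bound in (6).

For the lower bound, put $s=\ln X$ and $Q=\mu/2+z$. For $0<\sigma\le1$, let $z$ solve

$$z_s=\frac4{\mu^2}\,(z^2+\sigma^2)^2,\qquad z=\frac\mu2\ \text{ at }s=0.$$

It reaches $-\mu/2$ at $s=-\ell$, where

$$\ell=\frac{\mu^2}4\int_{-\mu/2}^{\mu/2}\frac{dz}{(z^2+\sigma^2)^2}=\frac{\pi\mu^2}{8\sigma^3}+O(1).\tag{22}$$

Set $Q=0$ for $s<-\ell$. The constant $K=(4/\mu^2)(1+\mu^2/4)^2$ bounds both $z_s$ and $Q(\mu-Q)=\mu^2/4-z^2$. For large $\alpha$, choose $\sigma$ so that $\ell=L-\ln K$. Then $\alpha X\ge K$ on $[-\ell,0]$, so $Q$ is admissible.

On this interval $\sin^2\theta=z_s/(\alpha X)$. Also $\psi\ge\psi_0$, where $\sin^2\psi_0=Q(\mu-Q)/(\alpha X)$. The sine in (4) is therefore at least

$$\sin(\theta+\psi_0)\ge(\sin\theta+\sin\psi_0)\cos\theta\cos\psi_0.$$

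Let $F=\bigl(\sqrt{z_s}+\sqrt{\mu^2/4-z^2}\bigr)^2$, so that $F\le4K$. Then

$$\alpha J[Q]\ge\int_{-\ell}^0F\Bigl(1-X-\frac{2K}{\alpha X}\Bigr)ds\ge\int_{-\ell}^0F\,ds-12K.$$

From $\sqrt{\mu^2/4-z^2}\ge\mu/2-2z^2/\mu$ we get

$$F\ge\frac{\mu^2}4+\sigma^2+(z^2+\sigma^2)-2z_s.$$

The last two terms integrate to $\pi\mu^2/(4\sigma)+O(1)$. Together with (22), this gives

$$\alpha\Delta W\ge\frac{\mu^2L}4+\frac{3\pi\mu^2}{8\sigma}+O(1).$$

Finally, (22) gives $1/\sigma=2(L/\pi\mu^2)^{1/3}+o(1)$. This is the lower bound in (6), and Theorem 2 is proved.

Symmetry alone does not make the focus criterion exact. Add $-\gamma xy^4$ to the first component of (2). The straight path and Eq. (3) are unchanged, but the second equation in (20) gains a source $-2\gamma X(1-X)\eta^4$. Then

$$\Phi_2(\alpha_c)=\mu\nu^2B_2-\gamma\,B(2\mu+1,2\nu+1).$$

This is negative when $\gamma>\mu\nu(\mu+\nu+\frac12)$, which for $\mu=\beta=1$ means $\gamma>7$. In that range $\Phi(\rho,\alpha_c)<\frac12$ for a small $\rho>0$, and by continuity the inequality persists for $\alpha$ slightly below $\alpha_c$. A curved path then beats the straight one *before* any focus appears.

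In the other direction, the criterion extends to any number of transverse coordinates. Take $u_x=a-\sum_ib_iy_i^2$ and $u_i=-c_iy_i$, with each triple $(a,b_i,c_i)$ obeying (i)–(iii). If no mode has a focus, use $W=2\int_x^1a+\sum_iQ_iy_i^2$, with each $Q_i$ built as in the focus-free case. For $0<x<1$,

$$h=\sum_i(2\Gamma_i-aQ_i')\,y_i^2-\tfrac12\Bigl(\sum_iQ_i'y_i^2\Bigr)\Bigl(\sum_i(2b_i-Q_i')y_i^2\Bigr)\le0,$$

and the extension to $x>1$ is as before. Together with (18), this shows that the straight path is a global minimizer exactly when no mode has a focus.

We have not treated rate prefactors, the caustics away from the MPEPs, or the constant term in (6). Nor have we counted the oscillatory trajectories that accompany the higher foci, though Theorem 1 shows that none of them is ever optimal. It would be interesting to know whether uniqueness up to reflection survives when several transverse modes are unstable at once.

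---

[1] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).

[2] R. S. Maier and D. L. Stein, Phys. Rev. Lett. **71**, 1783 (1993).

[3] R. S. Maier and D. L. Stein, J. Stat. Phys. **83**, 291 (1996).

[4] R. S. Maier and D. L. Stein, "How an anomalous cusp bifurcates," arXiv:cond-mat/0006119.

[5] D. G. Luchinsky, R. S. Maier, R. Mannella, P. V. E. McClintock, and D. L. Stein, Phys. Rev. Lett. **79**, 3109 (1997).

[6] M. Heymann and E. Vanden-Eijnden, Commun. Pure Appl. Math. **61**, 1052 (2008).

[7] M. Heymann, "Existence and properties of minimum action curves for degenerate Finsler metrics," arXiv:1004.4873.

[8] R. D. Brackston, A. Wynn, and M. P. H. Stumpf, "Construction of quasi-potentials for stochastic dynamical systems: an optimization approach," arXiv:1805.07273.

[9] B. Nectoux, "The Eyring–Kramers formula for non-Gibbsian diffusions in a double-well potential," arXiv:2612.22087.

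[10] F. Bouchet and J. Reygner, "Generalisation of the Eyring–Kramers transition rate formula to irreversible diffusion processes," arXiv:1507.02104.

[11] C. Carathéodory, *Calculus of Variations and Partial Differential Equations of the First Order* (Holden-Day, 1965, 1967).
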